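\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Scal}{Scal}
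\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Ricci curvature near a singular orbit]{Prescribed Ricci curvature and Einstein metrics near a singular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem at an arbitrary singular orbit of a cohomogeneity one manifold for the Einstein equation, the soliton equation, and the part of the equation $\Ric(g)=T$ tangent to the orbits, and we compute the number of free parameters. We then determine exactly which values of $T$ on the singular orbit guarantee that the full equation $\Ric(g)=T$ is solvable nearby. The existence results for the full equation and for Einstein metrics hold in every cohomogeneity.
\end{abstract}

\maketitle

Which symmetric bilinear forms $T$ are Ricci tensors? In dimension at least three, DeTurck \cite{De} solved $\Ric(g)=T$ near any point where $T$ is non-degenerate, and he gave degenerate tensors for which no solution exists. If $T$ is invariant under a Lie group, one asks for an invariant solution near a whole orbit. In cohomogeneity one this was studied for diagonal metrics near principal orbits in \cite{Pu}, and for warped and doubly warped products in \cite{CD,BK}. At a singular orbit the resulting ODE is singular. The same difficulty is the first one met in the construction of cohomogeneity one Einstein metrics and solitons.

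\smallskip

We use the following model for a neighborhood of a singular orbit. Let $G$ be a Lie group and $K$ a compact subgroup. Let $K$ act orthogonally on $V=\R^{\ell+1}$, $\ell\ge1$, and transitively on the unit sphere, and let $H$ be the stabilizer of a unit vector $e_0$. Set $M=G\times_KV$, $o=[e,0]$, $t([a,x])=|x|$ and $c(t)=[e,te_0]$. Choose splittings $\fg=\fk\oplus\fm$ and $\fk=\fh\oplus\fp$, invariant under $\Ad_K$ and $\Ad_H$ respectively, and put
$$
\fn=\fp\oplus\fm,\qquad W=V\oplus\fm=T_oM,\qquad s=\dim(S^2\fn^*)^H .
$$
A group written as a superscript indicates fixed vectors, so $s$ is the dimension of the space of homogeneous metrics on $G/H$. Tensors on $M$ are smooth and $G$ invariant, data on $G/K$ are $G$ invariant, and solutions are regarded as germs along $G/K$. We call a metric \emph{radial} if it has the form $dt^2+g_t$. The normal exponential map brings every metric into this form.

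\smallskip

Verdiani and Ziller \cite[Theorems A and B]{VZ} treat the tangential part of $\Ric(g)=T$, and the Einstein and soliton equations, under the hypothesis
$$
(*)\qquad\text{the $H$ modules $\fp$ and $\fm$ have no irreducible summand in common.}
$$
None of our results requires it. The free parameters are described by the space
$$
\cH=\{\,K\text{ equivariant harmonic polynomials } h\colon V\to S^2W^* \text{ with } h(x)(x,\cdot)=0\,\}.
$$
Let $\cH^+\subset\cH$ be the open cone on which $h(0)_{|\fm}$ is positive definite. In Section 3 we assign to each radial metric an element $\pi(g)\in\cH^+$ by projecting its Taylor coefficients.

\begin{main}
For any symmetric bilinear form $T$ on $M$, the map $\pi$ is a bijection from the set of radial metrics with $\Ric(g)=T$ tangent to the principal orbits onto $\cH^+$. In particular the metric, the second fundamental form and the normal connection of $G/K$ can be prescribed. The number of parameters, these data included, is
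$$
\dim\cH=s-1-\dim\fm^H+\dim\fm^K .
$$
The solutions are analytic if $T$ is.
\end{main}

The same parameters describe Einstein metrics, gradient solitons ($\mu=0$ below) and quasi-Einstein metrics.

\begin{main}
Let $\lambda,\mu\in\R$. Consider pairs of a radial metric $g$ and a function $u$ with $u(o)=0$ such that
$$
\Ric(g)+\Hess u-\mu\,du\otimes du=\lambda g .
$$
These pairs are analytic, and $(g,u)\mapsto(\pi(g),\Delta u(o))$ maps them bijectively onto $\cH^+\times\R$. The Einstein metrics, $u=0$, correspond to $\cH^+\times\{0\}$.
\end{main}

Theorem A says nothing about the components $T(\dot c,\cdot)$. They cannot be prescribed for radial metrics, since only finitely many constants remain. Among all invariant metrics, however, there is a sharp criterion.

\begin{main}
For a $K$ invariant symmetric bilinear form $T_0$ on $T_oM$ the following are equivalent.
\begin{itemize}
\item[(a)] $T_0$ is non-degenerate on the subspace $(T_oM)^H$.
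\item[(b)] For every $T$ with $T(o)=T_0$ there is a metric near $G/K$ which solves the full equation $\Ric(g)=T$.
\end{itemize}
If they hold, the metric and the second fundamental form of $G/K$ can be prescribed. The solutions depend on exactly $s$ parameters in all, and they are analytic if $T$ is.
\end{main}

The parameter count has the following meaning. A solution is determined by its Taylor series. Once the terms of degree less than $m$ are chosen, the term of degree $m$ ranges over an affine space (an open cone if $m=0$), and the dimensions add up to $s$. Condition (a) allows $T$ to be degenerate and to change rank. If $\fm^H=0$, it says only that $T(\dot c,\dot c)\neq0$ at $t=0$.

\smallskip

Existence does not depend on the reduction to an ODE. By the slice theorem, the next result applies near every orbit of codimension at least two of a proper action in dimension at least three.

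\begin{main}
Let $M=G\times_KV$, where $V$ is any orthogonal representation of $K$, with principal isotropy group $H$. Assume $\dim V\ge2$ and $\dim M\ge3$. Let $\lambda\in\R$, and let $T$ be non-degenerate on $(T_oM)^H$. Then each of the equations $\Ric(g)=T$ and $\Ric(g)=\lambda g$ has a solution near $G/K$ with prescribed metric and second fundamental form on $G/K$.
\end{main}

For trivial $G$ the first statement is DeTurck's theorem. We prove the converse, (b)$\Rightarrow$(a), only in cohomogeneity one.

\smallskip

In the proofs we use Cartesian coordinates on the slice. The structure constants of $G$ then enter only in lower order terms, and the recursion for the Taylor coefficients is governed by the linearized Ricci operator of the flat space $W$. The only restriction on the image of this operator is the Bianchi identity, and it places no restriction on the tangential components. This is why all compatibility conditions can be met. The obstruction in Theorem C is of a different kind. If (a) fails, we make $T$ degenerate on many principal orbits close to $G/K$. Each of them imposes one condition on a solution, and a transversality argument shows that these conditions are generically inconsistent.

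\smallskip

The initial value problem was first solved by Eschenburg and Wang \cite{EW} for Einstein metrics, and by Buzano \cite{Bu} for solitons, assuming $(*)$, $\fm^H=0$ and compactness of $G$. The use of equivariant polynomials to describe smoothness and indeterminacy comes from \cite{EW}. The removal of $(*)$ is announced in \cite{VZ} for a sequel, which to our knowledge has not appeared. The gauge term in Section 4 and the idea of perturbing a rescaled equation in Section 7 are taken from \cite{De}.

\smallskip

Section 1 sets up the equations, and Section 2 contains the linear algebra. Theorems A and B are proved in Section 3, and the two directions of Theorem C in Sections 4 and 5. Section 6 gives examples, and Section 7 proves Theorem D.

\section{\bf Preliminaries}

\subsection{The equations on the slice}\label{slice}
Here $V$ may be any orthogonal representation. Identify $T_{[e,x]}M$ with $W$, using action fields for $\fm$. Invariant tensors then become $K$ equivariant maps on $V$. We write $f^{(m)}$ for the Taylor term of degree $m$ of such a map at $0$.

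Let $\vartheta$ be the pull back of the left Maurer--Cartan form under $\exp\colon\fm\to G$. In the chart $(x,y)\mapsto[\exp y,x]$, an invariant bilinear form $S$ is given by $S(x)(\Theta\,\cdot,\Theta\,\cdot)$, where
$$
\Theta_{x,y}(v,Y)=\big(v+\vartheta_y(Y)_\fk\,x,\ \vartheta_y(Y)_\fm\big).
$$
Other tensors are treated in the same way. The map $\Theta$ is analytic and $\Theta_{x,0}=\Id$. Thus on the slice $y=0$, differentiation in $y$ is an algebraic operation.

For an inner product $\gamma$ on $W$, define operators on maps from $V$ by
\begin{gather*}
\Delta_\gamma=\gamma^{ij}\partial_i\partial_j,\qquad (D\omega)_{ij}=\partial_i\omega_j+\partial_j\omega_i,\\
(B_\gamma h)_j=\gamma^{ik}(\partial_ih_{kj}-\tfrac12\partial_jh_{ik}),\qquad R_\gamma=\tfrac12(DB_\gamma-\Delta_\gamma),
\end{gather*}
where $\partial_i=0$ in the directions of $\fm$. Omitting the subscript, we have
\begin{equation}\label{complex}
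BD=\Delta,\qquad RD=0,\qquad BR=0 .
\end{equation}
Let $\beta_g(S)=\Div_gS-\frac12d\tr_gS$, so that $\beta_g(\Ric(g))=0$. The coordinate formulas give
\begin{equation}\label{ric}
\Ric(g)=R_g\,g+Q(x,g,\partial g),\qquad \beta_g(S)=B_gS+Q'(x,g,\partial g)\,S .
\end{equation}
The subscript $g$ on $R$ and $B$ means that $g(x)$ is substituted for $\gamma$ after differentiating. The terms $Q$ and $Q'$ are polynomials in $\partial g$, of degree at most two and one respectively, with coefficients analytic in $(x,g)$. In particular, with $\gamma=g(0)$,
\begin{equation}\label{rec}
\Ric(g)^{(m-2)}=R_\gamma\, g^{(m)}+\text{terms depending only on } g^{(0)},\dots,g^{(m-1)} .
\end{equation}

The formula for the Christoffel symbols identifies the initial data. The metric of $G/K$ is $\gamma_{|\fm}$. Up to a term depending only on $\gamma$, the second fundamental form is $-\frac12g^{(1)}_{|\fm\times\fm}$. For a radial metric the normal connection is given, again up to such a term, by the part of $g^{(1)}(v)(w,Y)$, $Y\in\fm$, which is skew in $v,w\in V$.

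\subsection{Regular singular equations}
We return to cohomogeneity one. Along $c$ we identify $\fn$ with the tangent space $e_0^\perp\oplus\fm\subset W$ of the orbit. Write $\iota$ for contraction with the position vector $x$, and $x^\flat\in W^*$ for $\langle x,\cdot\rangle$ extended by zero on $\fm$. A metric is radial if and only if $\iota g=x^\flat$.

Let $\theta=t\,d/dt$. An equivariant map satisfies $f(x)=k(x/|x|)\cdot f(|x|e_0)$ near $c$, where $k$ is a local section of $K\to\Sph^\ell$ with $k(e_0)=e$. Use orthonormal coordinates on $V$ with $\partial_0=e_0$. Along $c$, the expressions
$$
t\,\partial_af\qquad\text{and}\qquad t^2\partial_a\partial_bf-\delta_{a0}\delta_{b0}\,\theta^2f
$$
are therefore linear in $f$ and $\theta f$ with constant coefficients.

We call an invariant equation for $f$ \emph{regular singular} if along $c$ it can be written as $\theta^2y=F(t,y,\theta y)$, with $F$ smooth up to $t=0$. Here $y(t)$ consists of the unknown components of $f(te_0)$. Multiplying by $t^2$, we see that every equation
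\begin{equation}\label{type}
g^{ab}\partial_a\partial_bf=\widetilde Q(x,f,\partial f)
\end{equation}
is regular singular, provided $\widetilde Q$ is smooth and of degree at most two in $\partial f$, and $g$ is either given or part of $f$. For radial metrics the equation $\Ric(g)_{|\fn}=T_{|\fn}$ is regular singular in $y=g_{|\fn}$. Indeed, the terms of $DB_\gamma h$ which contain $\partial_0^2h$ have a factor $dx_0$, and so vanish on $\fn\times\fn$.

The following is known, see \cite[Theorem 7.1]{Ma} and \cite[Lemma 1.1]{EW}. We include a proof of the form we need.

\begin{prop}\label{formal}
An equivariant formal power series on $V$ which solves a regular singular equation is the Taylor series of a unique smooth solution. This solution is analytic if $F$ is.
\end{prop}

\begin{proof}
Pass to a first order system $\theta y=F(t,y)$ with formal solution $\hat y$. Let $C$ be a Lipschitz constant of $F$ near $(0,\hat y(0))$, and let $N>C$. Two solutions near $\hat y(0)$ satisfy $|y-\tilde y|(t)\le(t/r)^C|y-\tilde y|(r)$ for $0<r<t$. Hence they agree if $y-\tilde y=O(t^N)$.

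Let $y_N$ be the truncation of $\hat y$ in degree $N$. The map
$$
z\mapsto\int_0^t\big(F(r,y_N+z)-\theta y_N\big)\frac{dr}r
$$
has Lipschitz constant $C/N$ on the unit ball of the norm $\sup_{0<t\le\e}|z|/t^N$, and it sends $0$ to an element of norm $O(\e)$. For small $\e$ its fixed point gives a solution $y=y_N+O(t^N)$. The germ of $y$ is independent of $N$, so $\hat y$ is its asymptotic expansion. Differentiating the equation gives $t^jd^jy/dt^j=F_j(t,y)$ with $F_j$ smooth, and $\hat y$ satisfies the same identities. Thus all derivatives have limits at $0$, and $y$ is smooth with Taylor series $\hat y$.

By Borel's lemma and averaging, there is a smooth equivariant map on $V$ with the given Taylor series. Along $c$ it differs from our solution by a function vanishing to infinite order. The equivariant extension of such a function is smooth, since its derivatives of order $j$ are bounded by $t^{-j}$ times finitely many of its $\theta$ derivatives. So the solution $f$ is smooth on $V$ near $0$.

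If $F$ is analytic, the contraction works for holomorphic functions on a disc. Then $\sup_{|x|=1}|f^{(m)}(x)|=|f^{(m)}(e_0)|$ grows at most geometrically. By polarization the same is true on the complex unit ball, and $f$ is analytic.
\end{proof}

\subsection{The Bianchi identity}
The next lemma is a version of an observation of A. Back, see \cite{EW}, and \cite{DW} for solitons.

\begin{lem}\label{bianchi}
Let $g$ be radial, $u$ a function and $E$ a symmetric bilinear form. If $E_{|\fn}=0$ and $\beta_g(E)=E(\nabla u,\cdot)$, then $E=0$.
\end{lem}

\begin{proof}
Write $E=\eta\,dt^2+dt\otimes\omega+\omega\otimes dt$ with $\omega(\partial_t)=0$. Let $v(t)$ be the volume spanned at $c(t)$ by the action fields of a basis of $\fp\oplus\fm$. Then $v(0)=0$ and $\Delta t=v'/v$. The tangential and normal parts of the equation are
$$
\Lie_{\partial_t}\omega+(v'/v-u')\,\omega=0,\qquad \tfrac12\eta'+(v'/v-u')\,\eta+\Div\omega=0 .
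$$
By the first, $ve^{-u}\omega(X^*)$ is constant along $c$ for every action field $X^*$. It tends to zero with $t$, so $\omega=0$. By the second, $v^2e^{-2u}\eta$ is then constant, so $\eta=0$.
\end{proof}

\section{\bf Compatibility conditions}

Let $\cP_m$ and $\Omega_m$ be the spaces of $K$ equivariant homogeneous polynomials of degree $m$ on $V$ with values in $S^2W^*$ and $W^*$. They are zero for $m<0$. Fix a $K$ invariant inner product $\gamma$ on $W$ with $\iota\gamma=x^\flat$, and set
$$
\cN_m=\cP_m\cap\ker\iota,\qquad \cZ_m=\cP_m\cap\ker B,\qquad \cH_m=\cN_m\cap\ker\Delta .
$$
Thus $\cH=\bigoplus\cH_m$. We use the Fischer inner product on polynomials, for which $\partial_a$ is adjoint to multiplication by $x_a$. The map $\Delta\colon\cP_m\to\cP_{m-2}$ is onto, and its kernel has orthogonal complement $|x|^2\cP_{m-2}$. The same holds for $\Omega_m$.

Let $p_m$ and $w_m$ be the dimensions of $\ker\Delta$ in $\cP_m$ and $\Omega_m$. Equivariant maps from $\Sph^\ell$ to a $K$ module $U$ correspond to $U^H$. Decomposing them into spherical harmonics gives, with $\kappa=\dim\fn^H$,
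\begin{equation}\label{sums}
\sum p_m=\dim(S^2W^*)^H=s+\kappa+1,\qquad \sum w_m=\dim W^H=\kappa+1 .
\end{equation}
Note also that invariant scalar polynomials are polynomials in $|x|^2$.

\begin{lem}\label{onto}
For $m\ge1$ the map $(R,B)\colon\cP_m\to\cZ_{m-2}\oplus\Omega_{m-1}$ is onto, and its kernel has dimension $p_m-w_{m-1}$. This holds for every $K$ invariant inner product $\gamma$ on $W$.
\end{lem}

\begin{proof}
We may view our maps as tensors on $W$ which are invariant under translation by $\fm$. An equivariant automorphism of $W$ preserving $\fm$ then reduces the general case to $\iota\gamma=x^\flat$.

We first show that $B$ maps the harmonic elements of $\cP_m$ onto those of $\Omega_{m-1}$. Let $\omega$ be harmonic and orthogonal to the image. Then
$$
B^*\omega=x^\flat\odot\omega-\tfrac12(\iota\omega)\gamma
$$
is divisible by $|x|^2$, where $\odot$ is the symmetric product. So is $\iota\omega$, an invariant polynomial of positive degree. Hence $|x|^2$ divides $x_a\omega_a$ for each index $a$ of $V$, and $x_0\omega_j$ for each index $j$ of $\fm$. Since $\dim V\ge2$, it is coprime to every $x_a$, and therefore divides $\omega$. As $\omega$ is harmonic, $\omega=0$.

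Given $(S,\omega)\in\cZ_{m-2}\oplus\Omega_{m-1}$, solve $\Delta h=D\omega-2S$. By \eqref{complex}, $Bh-\omega$ is harmonic. After adding a harmonic term to $h$ we thus have $Bh=\omega$, and then $Rh=S$. The kernel consists of the harmonic $h$ with $Bh=0$, which gives its dimension.
\end{proof}

For $\omega\in\Omega_j$, with $V^*$ component $\omega_V$, Euler's formula gives
\begin{equation}\label{euler}
\iota D\omega=j\,\omega-\omega_V+d(\iota\omega),\qquad \iota\iota D\omega=2j\,\iota\omega .
\end{equation}
If $j\ge2$ and $\iota D\omega=0$, the second identity gives $\iota\omega=0$ and the first gives $\omega=0$. So $\iota D$ is an automorphism of $\Omega_j$, and
\begin{equation}\label{gauge}
\cP_m=\cN_m\oplus D\Omega_{m+1},\qquad \dim\cN_m=\dim\cP_m-\dim\Omega_{m+1}\qquad(m\ge1).
\end{equation}
Together with Lemma \ref{onto} and $RD=0$, this shows that
\begin{equation}\label{image}
R(\cN_m)=\cZ_{m-2}\qquad(m\ge1).
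\end{equation}

The next proposition says that the compatibility conditions can be solved in every degree. For $S\in\cP_m$ we write $S_{|\fn}$ for the restriction of $S(e_0)$ to $\fn\times\fn$.

\begin{prop}\label{tangential}
Let $m\ge2$ and $S\in\cP_{m-2}$. The solutions $h\in\cN_m$ of $(Rh)_{|\fn}=S_{|\fn}$ form a non-empty affine space over $\cH_m$. Moreover $\cN_m\cap\ker R=\cH_m$.
\end{prop}

\begin{proof}
The flat space $(W,\gamma)$ has cohomogeneity one under $K\ltimes\fm$. Applied to it, Lemma \ref{bianchi} shows that an element of $\cZ_{m-2}$ which vanishes on $\fn\times\fn$ is zero. Hence the endomorphism $\omega\mapsto B(x^\flat\odot\omega)$ of $\Omega_{m-3}$ is injective, and so bijective. We can therefore subtract a term $x^\flat\odot\omega$ from $S$ to achieve $BS=0$, without changing $S_{|\fn}$. Now \eqref{image} provides $h$. The same observation shows that $(Rh)_{|\fn}=0$ implies $Rh=0$. It remains to prove the last assertion.

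Applying $\Div$ and $\Delta$ to $\iota h=0$ gives
$$
\iota\Div h=-\tr_Vh,\qquad \iota\Delta h=-2\Div h .
$$
If $h$ is harmonic, then $\Div h=0$. Also $\tr h=0$, since it is an invariant harmonic polynomial of positive degree. So $Rh=0$.

Conversely let $Rh=0$, that is, $\Delta h=D\omega$ with $\omega=Bh$. Since $D\omega$ vanishes on $\fm\times\fm$, the invariant polynomial $\tr_\fm h$ is harmonic, hence zero. With $f=\tr h=\tr_Vh$ we get $\iota\omega=-(1+\frac m2)f$, and by \eqref{euler}
$$
2f=\iota\iota\Delta h=\iota\iota D\omega=-(m-1)(m+2)f .
$$
Thus $f=0$, $\iota\omega=0$ and $\omega=\Div h$. Finally $-2\omega=\iota D\omega=(m-1)\omega-\omega_V$. This forces $\omega=0$, so $\Delta h=0$.
\end{proof}

\begin{prop}\label{count}
$\dim\cH=s-1-\dim\fm^H+\dim\fm^K$.
\end{prop}

\begin{proof}
Since $BD=\Delta$, the map $B\colon\cP_{m-2}\to\Omega_{m-3}$ is onto. By \eqref{gauge}, \eqref{image} and Proposition \ref{tangential}, for $m\ge1$,
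\begin{equation}\label{graded}
\begin{split}
\dim\cH_m&=(\dim\cP_m-\dim\Omega_{m+1})-(\dim\cP_{m-2}-\dim\Omega_{m-3})\\
&=p_m-w_{m+1}-w_{m-1}.
\end{split}
\end{equation}
Comparing $(S^2W^*)^K$ with $(V^*\otimes W^*)^K$, we see that $\cH_0=(S^2\fm^*)^K$ has dimension $p_0-w_1+\dim(\Lambda^2V^*)^K$. Summing and using \eqref{sums} yields
$$
\dim\cH=s-1-\kappa+w_0+\dim(\Lambda^2V^*)^K,\qquad w_0=\dim\fm^K .
$$
We now use the classification of connected groups acting transitively on spheres, see e.g. \cite{Zi}. The trivial summand of the isotropy representation has dimension $0$, $1$ or $3$, according as $V$ is of real, complex or quaternionic type. Hence every vector field on $\Sph^\ell$ which is invariant under the identity component of $K$ is linear. It follows that $\dim(\Lambda^2V^*)^K=\dim\fp^H=\kappa-\dim\fm^H$.
\end{proof}

\section{\bf The tangential equation, Einstein metrics and solitons}

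A formal metric is radial if and only if $\iota g^{(0)}=x^\flat$ and $g^{(m)}\in\cN_m$ for $m\ge1$. The spaces $\cN_m$ and $\cH_m$ do not depend on $\gamma_{|\fm}$. Fix linear projections $\pi_m\colon\cN_m\to\cH_m$ and define
$$
\pi(g)=g(0)_{|\fm}+\sum_{m\ge1}\pi_m\big(g^{(m)}\big)\in\cH^+ .
$$
A 3-tensor which is skew in one pair of indices and symmetric in another is zero. Therefore
$$
\cH_1=\cN_1=(V^*\otimes S^2\fm^*)^K\oplus(\Lambda^2V^*\otimes\fm^*)^K .
$$
By Section \ref{slice}, the terms of degree at most one in $\pi(g)$ thus correspond exactly to the metric, the second fundamental form and the normal connection of $G/K$.

\begin{proof}[Proof of Theorem A]
An element of $\cH^+$ fixes $g^{(0)}$ and $g^{(1)}$. Let $m\ge2$. By \eqref{rec}, the equation in degree $m-2$ reads $(Rg^{(m)})_{|\fn}=S_{|\fn}$, where $S\in\cP_{m-2}$ is determined by $T$ and the earlier terms. By Proposition \ref{tangential} it has exactly one solution $g^{(m)}\in\cN_m$ with given $\pi_m(g^{(m)})$. So $\pi$ is a bijection on formal solutions, and Propositions \ref{formal} and \ref{count} finish the proof.
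\end{proof}

\begin{proof}[Proof of Theorem B]
We use the standard first integral, cf. \cite{DW,KK}. For $a\in\R$ let $\Phi$ solve $\Phi'=2\mu\Phi-2\lambda$ with $\Phi(0)=a$. With all operators taken for the metric $g$, set
$$
E=\Ric(g)+\Hess u-\mu\,du\otimes du-\lambda g,\qquad \rho=\Delta u-|\nabla u|^2-\Phi(u).
$$
From $\beta_g(\Hess u)=\Ric(\nabla u,\cdot)+\frac12d\Delta u$ and $\beta_g(du\otimes du)=\Delta u\,du$ we obtain
$$
\beta_g(E)-E(\nabla u,\cdot)=\tfrac12d\rho-\mu\rho\,du .
$$
If $E=0$ and $\Delta u(o)=a$, then $e^{-2\mu u}\rho$ is constant and vanishes at $o$, so $\rho=0$. Conversely, if
\begin{equation}\label{soliton}
E_{|\fn}=0,\qquad\rho=0,
\end{equation}
then $\Delta u(o)=a$, and $E=0$ by Lemma \ref{bianchi}.

The system \eqref{soliton} is regular singular and analytic in $(g_{|\fn},u)$, since $\Hess u_{|\fn}$ does not contain $\theta^2u$. We have $u^{(0)}=u^{(1)}=0$. For $m\ge2$, the equation $\rho^{(m-2)}=0$ expresses $\Delta_\gamma u^{(m)}$ through terms of $g$ and $u$ of degree less than $m$. It has a unique solution, because $\Delta_\gamma$ is a bijection between the invariant homogeneous polynomials of degrees $m$ and $m-2$. Then $g^{(m)}$ is determined by $\pi_m(g^{(m)})$ as in Theorem A. Now apply Proposition \ref{formal}. If $a=0$, the same recursion solves \eqref{soliton} with $u=0$, and by uniqueness these are all the solutions with $a=0$.
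\end{proof}

\section{\bf Prescribing the full tensor}

We prove (a)$\Rightarrow$(b) in Theorem C, together with the description of the solutions. DeTurck's gauge term involves $T^{-1}$. For invariant metrics it is enough to invert $T$ on invariant vector fields.

\begin{lem}\label{deturck}
Let $V$ be any orthogonal representation, with principal isotropy group $H$, and let $T$ be non-degenerate on $W^H$ at $o$. Near $G/K$ one can assign to each metric $g$ an invariant vector field $Z$ such that
$$
\beta_g(T)=-T(Z,\cdot),\qquad \zeta(g):=g(Z,\cdot)=B_g\,g+z(x,g),
$$
and $Z=0$ if and only if $\beta_g(T)=0$. Here $z$ is smooth, and analytic if $T$ is.
\end{lem}

\begin{proof}
Let $\bar g$ be the metric defined by a constant map on $V$, and $\bar\nabla$ its Levi-Civita connection. Let $\Pi(x)$ be the spectral projection of $T(x)$, with respect to $\bar g$, for the eigenvalues in a small interval around $0$. Near $x=0$ it is equivariant and as regular as $T$, and it maps $\ker T(0)$ isomorphically and $K_x$ equivariantly onto the image of $\Pi(x)$. The $K$ module $\ker T(0)$ has no non-zero $H$ fixed vector. Hence $\Pi(x)$ annihilates $W^{K_x}$ whenever $K_x$ is conjugate to $H$. Such points are dense, so $\Pi$ annihilates all invariant vector fields.

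The form $\widetilde T=T+\bar g(\Pi\,\cdot,\cdot)$ is thus non-degenerate near $G/K$, and $\widetilde T(X,\cdot)=T(X,\cdot)$ for invariant $X$. Put
$$
U=\tr_g(\nabla^g-\bar\nabla),\qquad \alpha_j=g^{ik}\big(\bar\nabla_iT_{kj}-\tfrac12\bar\nabla_jT_{ik}\big).
$$
Then $\beta_g(T)=\alpha-T(U,\cdot)$, and $g(U,\cdot)-B_g\,g$ contains no derivatives of $g$. The field $Z=U-\widetilde T^{-1}\alpha$ satisfies $\beta_g(T)=-\widetilde T(Z,\cdot)$ and has the required properties.
\end{proof}

Let $E=\Ric(g)-T$. Then
\begin{equation}\label{BE}
\beta_g(E)=T(Z,\cdot),
\end{equation}
and every solution of $E=0$ also satisfies $\zeta=0$.

We first solve $E=0$, $\zeta=0$ formally. Let $\gamma=g^{(0)}$ be any $K$ invariant inner product on $W$. Let $m\ge1$, and suppose that $g^{(0)}+\dots+g^{(m-1)}$ satisfies $E=O(|x|^{m-2})$ and $\zeta=O(|x|^{m-1})$. This is vacuous for $m=1$. The part of \eqref{BE} of degree $m-3$ says that $BE^{(m-2)}=0$. The conditions on the next term are
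$$
Rg^{(m)}=-E^{(m-2)},\qquad Bg^{(m)}=-\zeta^{(m-1)} .
$$
By Lemma \ref{onto} they define a non-empty affine space of dimension $p_m-w_{m-1}$. Including the $p_0$ parameters in $\gamma$, the total is $s$ by \eqref{sums}.

For $m=1$ only the second condition is present. Starting from any element of $\cP_1$, we can meet it by adding a term $D\omega$ with $\omega\in\Omega_2$, since $BD=\Delta$. This does not change the $\fm\times\fm$ block. So the metric and the second fundamental form of $G/K$ are arbitrary.

Now consider the equation
\begin{equation}\label{reduced}
E-\tfrac12\Lie_Zg=0 .
\end{equation}
The term $\frac12\Lie_Zg$ cancels the part $\frac12DB$ of $R$, so \eqref{reduced} has the form \eqref{type}. By Proposition \ref{formal}, each of our formal solutions is the Taylor series of a unique solution $g$ of \eqref{reduced}, which is analytic if $T$ is. Its form $\zeta$ vanishes to infinite order at $o$. Applying $\beta_g$ to \eqref{reduced} gives
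$$
\tr_g\nabla^2\zeta+\Ric(Z,\cdot)=2T(Z,\cdot).
$$
This linear equation for $\zeta$ again has the form \eqref{type}. By uniqueness $\zeta=0$, and hence $\Ric(g)=T$. Since every solution of $\Ric(g)=T$ satisfies $\zeta=0$ and \eqref{reduced}, we have found all solutions. \qed

\section{\bf Obstructions}

We now prove (b)$\Rightarrow$(a). Assume that $T_0$ is degenerate on $W^H$. If $\dim M=2$, then $T_0=0$. In this case $T=x^\flat\otimes x^\flat$ has rank one for $x\ne0$, and so is not the Ricci tensor of a surface. From now on let $\dim M\ge3$, and let $\bar T$ be the tensor defined by the constant map $T_0$.

\begin{prop}\label{bad}
For every open interval $I\subset(0,\infty)$ there are arbitrarily $C^\infty$ small tensors $S$, compactly supported in $I$, such that $\bar T+S$ is not the Ricci tensor of an invariant metric on $\{t\in I\}$.
\end{prop}

This suffices. Choose such tensors $S_j$ for the intervals $(2^{-j-1},2^{-j})$, with $C^j$ norm on $V$ at most $2^{-j}$. Then $T=\bar T+\sum S_j$ is smooth and violates (b).

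\subsection{The equations on the regular part}
Take any equivariant product structure $I\times G/H$ with first coordinate $t$. A metric is described by the metrics $P(t)$ of the orbits and by their unit normal $\nu=q\,\partial_t+Y$. Here $q(t)>0$, and $Y(t)$ is an invariant vector field on $G/H$. Let $A$ be the second fundamental form of the orbits. By the Gauss, Codazzi and Riccati equations, $\Ric(g)=T$ is equivalent to
\begin{equation}\label{evol}
\begin{aligned}
qP'+\Lie_YP&=2A,\\
qA'+\Lie_YA&=\Ric(P)+2AP^{-1}A-(\tr_PA)A-T_{|\fn},
\end{aligned}
\end{equation}
together with the constraints
\begin{equation}\label{constr}
\begin{aligned}
T(\nu,\cdot)_{|\fn}&=\Div_PA,\\
T(\nu,\nu)&=(\tr_PA)^2-|A|_P^2-\Scal(P)+\tr_PT_{|\fn}.
\end{aligned}
\end{equation}
We write $y=(P,A)$, which ranges over an open subset of $\R^{2s}$, and $z=(y,\nu)$. We call $T$ \emph{regular} at $t$ if it is non-degenerate on $\R\partial_t\oplus\fn^H$.

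\begin{lem}\label{gap}
Let $T$ be regular on $[b,a]$ and let $z$ be a solution there. There is a $C^1$ map $\Psi$, defined near $(y(b),0)$ in $\R^{2s}\times C^0$, with the following properties.
\begin{itemize}
\item[(i)] If $S$ is small and $\tilde z$ is a solution for $T+S$ with $\tilde z(b)$ near $z(b)$, then $\tilde y(a)=\Psi(\tilde y(b),S)$.
\item[(ii)] The derivative $\partial_S\Psi(y(b),0)$ maps the smooth tensors with compact support in $(b,a)$ onto $\R^{2s}$.
\end{itemize}
\end{lem}

\begin{proof}
The derivative of the left hand side of \eqref{constr} with respect to $\nu$ is $\dot\nu\mapsto\big(T(\dot\nu,\cdot)_{|\fn^H},2T(\dot\nu,\nu)\big)$, which is invertible. So near the given solution, \eqref{constr} determines $\nu$ as a smooth function of $(t,y,S(t))$. Then \eqref{evol} is a regular ODE for $y$. Its endpoint map $\Psi$ satisfies (i).

Let $g$ be the given metric. For $y_1$ near $y(a)$ let $g^{y_1}$ be the nearby solution for $T$ with final value $y_1$. Choose a function $\chi(t)$ equal to $0$ near $b$ and to $1$ near $a$, and put
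$$
S(y_1)=\Ric\big(g+\chi\,(g^{y_1}-g)\big)-T .
$$
This is a smooth family, supported in a fixed compact subset of $(b,a)$, with $S(y(a))=0$ and $\Psi(y(b),S(y_1))=y_1$. Differentiating in $y_1$ gives (ii).
\end{proof}

Across a simple degeneracy, the solutions lose one of their $2s$ parameters.

\begin{lem}\label{zero}
Let $T=\tau(t)dt^2+T_t$ on a compact interval $J$, with $T_t$ non-degenerate on $\fn^H$. Assume that $\tau$ has only one zero $t_*$ in $J$, and that it is simple.
\begin{itemize}
\item[(i)] There is a proper real algebraic subset of $\R^{2s}$ which contains $y(t_*)$ for every solution.
\item[(ii)] Two solutions with values in a compact set $\mathcal C\subset\{P>0,\ q>0\}$ satisfy $\sup_J|z-\tilde z|\le C\,|y(t_*)-\tilde y(t_*)|$, where $C$ depends only on $T$ and $\mathcal C$.
\end{itemize}
\end{lem}

\begin{proof}
The first constraint reads $T_t(Y,\cdot)=\Div_PA$. It determines $Y$ as a smooth function of $(t,y)$, rational in $y$, which vanishes if $A$ is a multiple of $P$. At $t_*$ the second constraint does not contain $q$, and so is a rational equation for $y$. It is non-trivial: for $A=rP$ its only term depending on $r$ is $d(d-1)r^2$, where $d=\dim\fn\ge2$. This proves (i).

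For any vector field $X$ one has $\beta_g(T)(X)=\Div_g(T(X,\cdot))-\frac12\tr_g\Lie_XT$. Taking $X=\partial_t$ and using $\nabla t=q\nu$, the Bianchi identity becomes
$$
(\tau q^2)'=\tr_PT_t'+T_t'(Y,Y)-2\tau q\tr_PA .
$$
The first two terms on the right depend only on $(t,y)$. Integrate from $t_*$ and divide by $\tau(t)$, whose absolute value is comparable to $|t-t_*|$. For $t>t_*$ this gives
$$
|\nu-\tilde\nu|(t)\le C\sup_{[t_*,t]}|y-\tilde y|+C\int_{t_*}^t|z-\tilde z| .
$$
By \eqref{evol}, the supremum is at most $|y-\tilde y|(t_*)+C\int_{t_*}^t|z-\tilde z|$. Gronwall's inequality gives (ii) for $t\ge t_*$, and the case $t\le t_*$ is the same.
\end{proof}

\subsection{Proof of Proposition \ref{bad}}
We begin with two small perturbations. Composing $T_0$ on $W^H$ with a linear map near the identity, we obtain a form with a null vector $\xi\in W^H\setminus\fn^H$, meaning that $\xi$ lies in its kernel. Add a small multiple of a form on $W^H$ which has $\xi$ in its kernel and is positive definite on $\fn^H$. Keeping $T_0$ on the $H$ invariant complement of $W^H$, we get an $H$ invariant form $T_1$, arbitrarily close to $T_0$, which has $\xi$ in its kernel and is non-degenerate on $\fn^H$.

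Using a fixed cut-off function, change $\bar T$ so that it equals $T_1$ along $c$ on a subinterval $I'\subset I$. Normalize $dt(\xi)=1$ and extend $\xi$ to an invariant vector field. Its flow defines a product structure over $I'$ in which $\xi=\partial_t$, so that our tensor is a family of forms $T_t$ on $G/H$.

Let $N=2s+1$, and choose consecutive disjoint intervals $J_i=[a_i,b_i]\subset I'$, $i=1,\dots,N$. Add a small term $\tau(t)dt^2$, compactly supported in $I'$, such that $\tau$ has one simple zero in the interior of each $J_i$ and no other zero in $[a_1,b_N]$. Call the resulting tensor $T$.

Let $\cS$ be the separable Fr\'echet space of tensors supported in the union of the gaps $[b_i,a_{i+1}]$. Let $\mathcal U\subset\cS$ be the open neighborhood of $0$ on which $T+S$ is regular in the gaps. By Baire's theorem, it is enough to show that the $S\in\mathcal U$ for which $T+S$ has a solution on $[a_1,b_N]$ form a meager set. Taking a countable union, we may consider only solutions with values in a fixed compact set $\mathcal C$.

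Let $\Gamma$ be the closure of the set of tuples $\mathbf z=(z_i(a_i),z_i(b_i))_{i=1}^N$, where $z_i$ is a solution for $T$ on $J_i$ with values in $\mathcal C$. This set is compact. By Lemma \ref{zero} it is a Lipschitz image of a subset of a product of $N$ proper algebraic subsets of $\R^{2s}$. Its Hausdorff dimension is therefore at most
$$
N(2s-1)=4s^2-1 .
$$

Let $\mathcal X\subset\Gamma\times\mathcal U$ be the set of pairs $(\mathbf z,S)$ which come from a solution for $T+S$ on $[a_1,b_N]$, and fix $(\mathbf z_0,S_0)\in\mathcal X$. Apply Lemma \ref{gap} to $T+S_0$ on each gap. Near $(\mathbf z_0,S_0)$, the set $\mathcal X$ is then contained in the zero set of the $C^1$ map
$$
(\mathbf z,S)\mapsto\big(\Psi_i(y_i(b_i),S-S_0)-y_{i+1}(a_{i+1})\big)_{i=1}^{N-1}\in\R^{4s^2},
$$
whose derivative in $S$ maps $\cS$ onto $\R^{4s^2}$. Let $\cS_1\subset\cS$ be the kernel of this derivative and $\cS_0\subset\cS$ a complement, of dimension $4s^2$. By the implicit function theorem in the $C^0$ norm, the zero set is locally a graph
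$$
S=S_0+\sigma+\psi(\mathbf z,\sigma),\qquad\sigma\in\cS_1,
$$
with $\psi$ of class $C^1$ and with values in $\cS_0$.

Let $\mathbf z$ range over a small compact neighborhood of $\mathbf z_0$ in $\Gamma$, and $\sigma$ over a small closed $C^0$ ball in $\cS_1$. The resulting set of tensors $S$ is closed in $\cS$. It meets every translate of $\cS_0$ in a set of dimension less than $4s^2$, and hence it is nowhere dense. So every point of $\mathcal X$ has a neighborhood in $\mathcal X$ whose projection to $\mathcal U$ is nowhere dense. Countably many such neighborhoods cover $\mathcal X$, and the projection of $\mathcal X$ is meager. This proves the proposition and completes the proof of Theorem C. \qed

\section{\bf Examples}

\subsection{Example 1}
For $SO(2)\subset SO(3)\subset SO(4)$ we have $\fm\simeq V=\R^3$, and $(*)$ fails. Here $s=5$, $\dim\fm^H=1$ and $\fm^K=0$, so $\dim\cH=3$. For $v\in V$ and $Y,Y'\in\fm$, a basis of $\cH$ is given by the blocks
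$$
\langle Y,Y'\rangle,\qquad\det(x,v,Y),\qquad 3\langle x,Y\rangle\langle x,Y'\rangle-|x|^2\langle Y,Y'\rangle .
$$
The first and the last give the two parameters found in \cite[Section 5.2]{VZ} for metrics with $g(\fp,\fm)=0$. Without that restriction there is exactly one more, the normal connection.

\subsection{Example 2}
Let $G=SU(2)\times SU(2)$, with $K$ the diagonal and $H$ trivial, so that $M=\Sph^3\times\R^4$. Then $s=21$ and $\dim\cH=17$. In degrees $0,\dots,4$ we have $p_m=2,4,9,8,5$ and $w_m=0,4,3,0,0$. By \eqref{graded}, for each Einstein constant there are $1,1,5,5,5$ free parameters in these degrees. Every tensor $T$ which is non-degenerate along $\Sph^3$ is the Ricci tensor of a $21$ parameter family of metrics.

\subsection{Example 3}
By Lemma \ref{bianchi}, a Ricci tensor which vanishes tangent to the principal orbits is zero. Hence, for any group diagram, the smooth tensor $T=t^2dt^2$ is not a Ricci tensor near $G/K$, however the geodesic is parametrized. The discussion of $T(\dot c,\dot c)$ in \cite[Section 6.2]{VZ} therefore needs a non-degeneracy hypothesis, such as the one in Theorem C.

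\section{\bf Further solutions}

We now let $V$ be arbitrary and prove Theorem D. Let $\gamma$ be the orthogonal sum of the Euclidean inner product on $V$ and the prescribed inner product on $\fm$. By Section \ref{slice}, prescribing the second fundamental form means prescribing $g^{(1)}_{|\fm\times\fm}=A_1$ for some equivariant linear map $A_1$. Write $L^2_r$ for the Sobolev space of order $r$ on the unit ball of $V$, and fix an integer $r>\frac12\dim V+3$.

\subsection{The linear problem}
We use the Poincar\'e lemma with gain of regularity \cite{CM}: a closed form of positive degree on a ball, of class $L^2_j$, has a primitive of class $L^2_{j+1}$. Since $\dim V\ge2$, a divergence free vector field $X\in L^2_j$ can thus be written as $X_a=\sum_b\partial_b\phi_{ab}$, with $\phi\in L^2_{j+1}$ skew.

\begin{lem}\label{linear}
Let $S\in L^2_{r-2}$ with $BS=0$, let $\omega\in L^2_{r-1}$, and let both be equivariant. Then there is an equivariant $h\in L^2_r$ with $Rh=S$ and $Bh=\omega$, and with arbitrary equivariant values of $h(0)$ and $h^{(1)}_{|\fm\times\fm}$.
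\end{lem}

\begin{proof}
We may ignore equivariance and average at the end. We first extend $S$ to $V$ with compact support, preserving $BS=0$. Since $\dim W\ge3$, the map $S\mapsto\bar S=S-\frac12(\tr S)\gamma$ is invertible. The condition becomes $\sum_a\partial_a\bar S_{aj}=0$ for all $j$. Here and below, $a,b,c,d$ are indices of $V$.

The $\fm\times\fm$ block can be extended arbitrarily. For the mixed block we extend the skew potentials. For the $V\times V$ block we use the classical construction of stress functions. Write $\bar S_{ac}=\sum_b\partial_b\phi_{abc}$ with $\phi$ skew in $a,b$. Since $\bar S$ is symmetric, $\phi_{abc}-\phi_{cba}$ is divergence free in $b$. Hence
$$
\phi_{abc}-\phi_{cba}=\sum_d\partial_d\psi_{abcd},
$$
with $\psi\in L^2_r$ skew in $a,c$ and in $b,d$. The left hand side defines an injective, hence bijective, linear map from tensors skew in $a,b$ to tensors skew in $a,c$. A compactly supported extension of $\psi$ therefore determines extensions of $\phi$ and $\bar S$, and the latter is symmetric and divergence free.

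Convolution with the fundamental solution of $\Delta$ now gives $h\in L^2_r$ with $\Delta h=-2S$ and $Bh=0$, so that $Rh=S$. Add an affine map to obtain the required $h(0)$ and $h^{(1)}_{|\fm\times\fm}$. Finally add $D\eta$, where $\eta\in L^2_{r+1}$ solves $\Delta\eta=\omega-Bh$ and has no linear Taylor term. By \eqref{complex} this achieves $Bh=\omega$. It does not change $Rh$, $h(0)$ or the $\fm\times\fm$ block.
\end{proof}

\subsection{Proof of Theorem D}
For the first equation let $E=\Ric(g)-T$, and let $\zeta$ be as in Lemma \ref{deturck}. For the second let $E=\Ric(g)-\lambda g$, and define $\zeta$ by the field $Z=U$ from the proof of that lemma. In both cases $\zeta=0$ implies $\beta_g(E)=0$.

For an equivariant map $\mathsf g\in L^2_r$ close to $\gamma$, put $g(x)=\mathsf g(x/\e)$ and
$$
E_\e(\mathsf g)(x)=\e^2E(g)(\e x),\qquad\zeta_\e(\mathsf g)(x)=\e\,\zeta(g)(\e x).
$$
Rescale $\beta_g$ in the same way, with a factor $\e$, to an operator $\beta_{\e,\mathsf g}\colon L^2_{r-2}\to L^2_{r-3}$. By \eqref{ric} and the choice of $r$, all three extend smoothly in $(\e,\mathsf g)$ across $\e=0$. At $(0,\gamma)$ the first two vanish, their derivatives in $\mathsf g$ are $R$ and $B$, and $\beta_{0,\gamma}=B$.

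Let $J=D\Delta^{-1}\colon L^2_{r-3}\to L^2_{r-2}$, where $\Delta^{-1}$ solves the Dirichlet problem. Then $BJ=\Id$, so $\Id-JB$ is a projection onto $\ker B$. On the spaces of equivariant maps consider
$$
\mathcal F(\e,\mathsf g)=\big((\Id-JB)E_\e(\mathsf g),\ \zeta_\e(\mathsf g),\ \mathsf g(0)-\gamma,\ \mathsf g^{(1)}_{|\fm\times\fm}-\e A_1\big),
$$
with first component in $\ker B$. It vanishes at $(0,\gamma)$, and by Lemma \ref{linear} its derivative in $\mathsf g$ is onto there. The implicit function theorem in Hilbert spaces gives solutions $\mathsf g_\e$ of $\mathcal F(\e,\mathsf g_\e)=0$ with $\mathsf g_\e\to\gamma$ as $\e\to0$.

The metric $\mathsf g_\e$ is of class $C^3$ and $\zeta_\e(\mathsf g_\e)=0$. Hence $\mathsf E=E_\e(\mathsf g_\e)$ satisfies $\beta_{\e,\mathsf g_\e}\mathsf E=0$, and
$$
\mathsf E=JB\,\mathsf E=J\,(B-\beta_{\e,\mathsf g_\e})\,\mathsf E .
$$
For small $\e>0$ the operator on the right has norm less than one on $L^2_{r-2}$, so $\mathsf E=0$. Thus $g(x)=\mathsf g_\e(x/\e)$ is a solution with the prescribed initial data. It also solves \eqref{reduced}, an elliptic system of the form \eqref{type} on a ball in $V$. By interior Schauder estimates it is smooth. \qed

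\smallskip

Both restrictions on the dimensions are needed. On a surface the Ricci tensor is never indefinite. If $\dim V=1$, the initial data must satisfy \eqref{constr}. For instance, in dimension at least three an Einstein metric with $\lambda\ne0$ has no flat totally geodesic hypersurface.

\end{document}
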